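\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Dt}{-\frac{\dd^2}{\dd x^2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

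\title[Spectral projections via squares of eigenfunctions]{Spectral projections of a complex anharmonic oscillator via squares of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-(\dd/\dd x)^2+V(x)$ in $L^2(\R)$, where $V$ is a polynomial such as $x^{2a}+\ii x^b$ with $a-1<b<2a$. B.~Mityagin and P.~Siegl proved that the spectral projections of $L$ satisfy $\limsup_n\|P_n\|/\exp(\gamma n^\sigma)=\infty$, where $\sigma=[b-(a-1)]/(1+a)$ and $\gamma>0$ is small. We give a short direct proof, which also shows that $\limsup$ can be replaced by $\lim$, as they conjectured. It has two ingredients: (a) an Agmon estimate for an eigenfunction; (b) an integration by parts in the third order equation for its square. Separately, we derive their abstract resolvent bound from the maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
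\label{sec:intro}

The model for the operators studied in this note is
\begin{equation}\label{L.intro}
L=\Dt+x^{2a}+\ii x^b,\qquad a,b\in\N,\quad b<2a,
\end{equation}
acting in $L^2(\R)$; lower order terms are allowed, see \eqref{L.def}. Its large eigenvalues $\la_n$ are simple, and we write $P_n$ for the corresponding spectral projections.

For $b<a-1$ the eigensystem of $L$ contains a Riesz basis, see \cite[Thm.~6.4]{MS19}. For $b>a-1$, B.~Mityagin and P.~Siegl proved in \cite[Thm.~3.6]{MS26} that it contains no basis, and that for small $\gamma>0$
\begin{equation}\label{limsup.intro}
\limsup_{n\to\infty}\frac{\|P_n\|}{\exp(\gamma n^\sigma)}=\infty,\qquad \sigma=\frac{b-(a-1)}{1+a}.
\end{equation}
Their argument develops an idea of E.~B.~Davies \cite{Dav00} and goes by contradiction. The completeness of the eigensystem and partial fraction decompositions of infinite products turn an upper bound on $\|P_n\|$ into an upper bound on the resolvent, which is then violated by analytic WKB pseudomodes. This gives information on a subsequence only, and \cite[Rem.~3.8]{MS26} conjectures that \eqref{limsup.intro} holds with $\lim$.

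We prove directly that, with some $\gamma>0$,
\begin{equation}\label{main.intro}
\|P_n\|\geq\exp(\gamma n^\sigma)\qquad\text{for all large } n,
\end{equation}
see Theorem~\ref{thm:main}. This gives both \eqref{limsup.intro} and the conjecture. Completeness, resolvent estimates, infinite products and pseudomodes are not used. The only external input is the simplicity and the leading asymptotics of the eigenvalues, which is also part of the setting of \cite{MS26}.

The strategy is the following. After rescaling, a normalized eigenfunction $u$ solves $h^2u''=qu$, where $q(y)$ is close to $y^{2a}-1$, $\Im q$ is of size $\eps$, and $\eps/h$ is of order $n^\sigma$. Since $\|P_n\|\geq|\int u^2|^{-1}$, we have to show that $\int u^2$ is exponentially small. The equation for $u^2$ yields
\begin{equation}\label{id.intro}
\int_\R u^2\,M\Phi\,\dd y=0,\qquad M\Phi:=4q\Phi'+2q'\Phi-h^2\Phi''',
\end{equation}
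for every test function $\Phi$, so we try to solve $M\Phi=1$. This can be done, with an error $\BigO(e^{-c/h})$, on any compact interval containing just one of the turning points $\pm1$. The two solutions do not match. However, there is an interval between the turning points on which $|\Im q|\geq c\eps$, and there $u=\BigO(e^{-c\eps/h})$ by an Agmon estimate. We join the two solutions in that interval.

The tools are classical. The expression for $\|P_n\|$ through $\int u^2$ is in \cite{AD00,Dav00}. It was combined with asymptotics of eigenfunctions by Davies and A.~Kuijlaars \cite{DK04} and by R.~Henry \cite{Hen14} for rotated oscillators; the case $a=b=1$ of \eqref{L.intro} is computed in \cite{MSV17}. These are the closest direct approaches known to us. The equation for $u^2$ goes back at least to P.~Appell \cite{App80}, and \eqref{id.intro} is a hypervirial identity, cf.~\cite{Hir60}; for the Airy equation such identities are used in \cite[Lemma~A.1]{BCG22}. Lemma~\ref{lem:Agmon} is a variant of the estimates in \cite{Agm82}, cf.~\cite{KRRS17} for complex potentials. In Lemma~\ref{lem:test} we use the standard device of about $1/h$ Cauchy estimates on shrinking domains, cf.~\cite{Sjo82,Nei84}; it is applied to WKB amplitudes in \cite[App.~B]{MS26}. Our contribution is the combination of these tools, which makes asymptotic formulas for $u$ unnecessary.

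Section~\ref{sec:prelim} fixes the setting and the scaling, and Section~\ref{sec:L} proves \eqref{main.intro}. Section~\ref{sec:T} is independent of both and gives a short proof of the second main result of \cite{MS26}, a resolvent bound for abstract operators. Section~\ref{sec:misc} comments on the scope of the argument.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The operator and its eigenvalues}

As in \cite{MS26}, let $a,b\in\N$ and
\begin{equation}\label{L.def}
L=\Dt+x^{2a}+V_1(x),\qquad \Dom(L)=\{f\in H^2(\R):x^{2a}f\in L^2(\R)\},
\end{equation}
where $V_1$ is a complex polynomial such that, for real $x$,
\begin{equation}\label{V.def}
\deg V_1\leq 2a-1,\qquad \Im V_1(x)=c_bx^b+\dots,\qquad c_b>0,\qquad a-1<b<2a.
\end{equation}
The resolvent of $L$ is compact. We list the eigenvalues $\la_n$ by non-decreasing modulus, counting algebraic multiplicities.

\begin{proposition}[{\cite[Cor.~2.1, 2.2]{Shi11}}]\label{prop:Shin}
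There are $N_0\in\N$ and $d>0$ such that $\la_n$ is simple for $n>N_0$ and
\begin{equation}\label{la.asym}
\la_n=(dn)^{\frac{2a}{a+1}}(1+o(1)),\qquad n\to\infty.
\end{equation}
\end{proposition}

The reference covers $a\geq2$ (take $m=2a$ and $\ell=a$ there). For $a=1$ the potential is $x^2+\alpha_1x+\alpha_0$, and the eigenvalues are the simple ones $2n-1+\alpha_0-\alpha_1^2/4$, cf.~\cite{MSV17}. Proposition~\ref{prop:Shin} holds for real $V_1$ as well, so it carries no information on the size of the projections.

\subsection{Projections of rank one}

For $n>N_0$, let $P_n$ be the Riesz projection of $\la_n$ and let $f$ be an eigenfunction with $\|f\|=1$. Integration by parts gives $\int f\,(z-L)g=(z-\la_n)\int fg$ for $g\in\Dom(L)$. Hence
\[
\int_\R f\,(z-L)^{-1}\ov f\,\dd x=\frac{1}{z-\la_n},\qquad z\in\rho(L),
\]
and integrating around $\la_n$ we get $\int f\,P_n\ov f=1$. Since $P_n\ov f=\alpha f$ with $|\alpha|\leq\|P_n\|$, it follows that
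\begin{equation}\label{Pn.f2}
\|P_n\|\cdot\left|\int_\R f^2\,\dd x\right|\geq1.
\end{equation}

\subsection{Rescaling}

In the rest of this section and in Section~\ref{sec:L}, $n$ is large and the dependence on $n$ is not displayed. The constants $c,C>0$ are independent of $n$ and may change from line to line. Set
\[
X=|\la_n|^{\frac1{2a}},\qquad h=X^{-a-1},\qquad \eps=X^{b-2a},\qquad u(y)=X^{\frac12}f(Xy).
\]
By \eqref{V.def} and \eqref{la.asym}, we have $h,\eps\to0$ and
\begin{equation}\label{eps.h}
\frac\eps h=X^{b-(a-1)}=(dn)^\sigma(1+o(1))\to\infty,
\end{equation}
with $\sigma$ from \eqref{limsup.intro}. Moreover, $\|u\|=1$, $\int u^2=\int f^2$ and
\begin{equation}\label{u.eq}
h^2u''=qu,\qquad q(y):=y^{2a}+X^{-2a}\big(V_1(Xy)-\la_n\big).
\end{equation}
Using \eqref{V.def} and $\la_n/|\la_n|\to1$, we see that the monic polynomial $q$ of degree $2a$ satisfies
\begin{equation}\label{q.lim}
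q(y)\to y^{2a}-1\qquad\text{coefficientwise},
\end{equation}
and that, with $\beta=X^{-b}\Im\la_n$,
\begin{equation}\label{q.im}
\Im q(y)=\eps\big(c_by^b-\beta+o(1)\big)\qquad\text{uniformly for } y\in[0,1].
\end{equation}
Nothing needs to be known about the real number $\beta$.

\section{Lower bound for the spectral projections}
\label{sec:L}

\subsection{Where the eigenfunction is small}

\begin{lemma}\label{lem:Agmon}
Let $I\subsetneq\R$ be open. Suppose that $\eta>0$ and $\theta\in\C$, $|\theta|\leq1$, satisfy
\[
\Re\theta\geq\eta\qquad\text{and}\qquad\Re(\theta q)\geq\eta\quad\text{on } I.
\]
For $\ell>0$, let $I_\ell=\{y\in\R:\dist(y,\R\setminus I)\geq\ell\}$. Then
\[
\|u\|_{L^2(I_\ell)}\leq\big(e^{\eta\ell/(2h)}-1\big)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=\min\{\ell,\dist(y,\R\setminus I)\}$ and $w=e^{\eta\psi/(2h)}-1$. The weight $w$ is bounded and Lipschitz, it vanishes outside $I$, and $h|w'|\leq\eta(w+1)/2$ a.e. Testing \eqref{u.eq} with $w^2\ov u$ gives
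\[
h^2\|wu'\|^2+\int_\R q\,w^2|u|^2\,\dd y=-2h^2\int_\R ww'u'\ov u\,\dd y.
\]
We multiply by $\theta$ and take real parts:
\[
\eta h^2\|wu'\|^2+\eta\|wu\|^2\leq2h^2\|wu'\|\|w'u\|\leq\eta h^2\|wu'\|^2+\eta^{-1}h^2\|w'u\|^2.
\]
Thus $\|wu\|\leq\eta^{-1}h\|w'u\|\leq(\|wu\|+1)/2$, that is, $\|wu\|\leq1$. On $I_\ell$ we have $w=e^{\eta\ell/(2h)}-1$.
\end{proof}

\begin{corollary}\label{cor:hole}
For every large $n$ there is $y_0\in\{\frac18,\frac58\}$ such that
\begin{equation}\label{E.def}
\|u\|_{L^2(E)}\leq Ce^{-c\eps/h},\qquad E:=\{|y-y_0|\leq\tfrac1{16}\}\cup\{|y|\geq3\}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{q.lim}, $\Re q\geq1$ on $I=\{|y|>2\}$. Lemma~\ref{lem:Agmon} with $\theta=\eta=\ell=1$ gives the bound on $\{|y|\geq3\}$.

The ranges of $c_by^b$ on $(0,\frac14)$ and on $(\frac12,\frac34)$ are at distance $3\delta:=c_b(2^{-b}-4^{-b})$ from each other, so $\beta$ is at distance at least $3\delta/2$ from one of them. Let $I$ be the corresponding interval and $y_0$ its midpoint. By \eqref{q.im} and \eqref{q.lim}, for one choice of the sign,
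\[
\pm\Im q\geq\delta\eps\qquad\text{and}\qquad\Re q\geq-2\qquad\text{on } I.
\]
Hence Lemma~\ref{lem:Agmon} applies with $\eta=\delta\eps/6$, $\theta=\eta\mp\ii/2$ and $\ell=1/16$. In view of \eqref{eps.h}, it gives the bound on $\{|y-y_0|\leq\frac1{16}\}$.
\end{proof}

\subsection{The equation for the square and its adjoint}

By \eqref{u.eq}, we have $h^2(u^2)''=2h^2(u')^2+2qu^2$, and one more differentiation gives
\[
h^2(u^2)'''=4q(u^2)'+2q'u^2.
\]
We multiply by $\Phi\in C_0^\infty(\R)$ and integrate by parts to get
\begin{equation}\label{id}
\int_\R u^2\,M\Phi\,\dd y=0,\qquad M\Phi=4q\Phi'+2q'\Phi-h^2\Phi'''.
\end{equation}

\begin{lemma}\label{lem:test}
Let $J\subset\R$ be a fixed compact interval containing exactly one of the points $\pm1$. For every large $n$ there is a function $\phi$, analytic near $J$, such that
\[
|\phi|+|\phi'|+|\phi''|+|\phi'''|\leq C\qquad\text{and}\qquad|1-M\phi|\leq Ce^{-c/h}\qquad\text{on } J.
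\]
\end{lemma}

\begin{proof}
Let $\Omega_t=\{z\in\C:\dist(z,J)<t\}$ and $\|g\|_t=\sup_{\Omega_t}|g|$. Fix $r>0$ such that the closure of $\Omega_{2r}$ contains only one zero of $z^{2a}-1$. The zeros of $q$ converge to those of $z^{2a}-1$ by \eqref{q.lim}. So on the convex set $\Omega_{2r}$ we can write
\[
q(z)=(z-\zeta)v(z)^2,\qquad\zeta\in\Omega_{r/2},\qquad v\text{ analytic},\qquad c\leq|v|\leq C.
\]

We first invert the first order part of $M$. For $g$ analytic in $\Omega_{2r}$, define
\[
(Ag)(z)=\frac1{4v(z)}\int_0^1\frac{g(\zeta+s(z-\zeta))}{v(\zeta+s(z-\zeta))}\,\frac{\dd s}{\sqrt s},\qquad z\in\Omega_{2r}.
\]
This function is analytic in $\Omega_{2r}$. For $z\neq\zeta$ and a local branch of $q^{1/2}$, the definition reads $4q^{1/2}Ag=\int_\zeta^zg\,q^{-1/2}$. Differentiating, we obtain
\begin{equation}\label{A.eq}
4q(Ag)'+2q'Ag=g.
\end{equation}

Let $r\leq t\leq2r$. By convexity, $\|Ag\|_t\leq C\|g\|_t$. Outside the disc $|z-\zeta|<r/2$ we have $|q|\geq c$, so \eqref{A.eq} gives $|(Ag)'|\leq C\|g\|_t$ on that part of $\Omega_t$. By the maximum principle, the same bound holds in the disc. The Cauchy estimate for the second derivative of $(Ag)'$ now yields a constant $K$, independent of $n$, $t$ and $g$, such that
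\begin{equation}\label{A.Cauchy}
\|(Ag)'''\|_{t-s}\leq\frac{K^2}{2s^2}\|g\|_t,\qquad 0<s<t.
\end{equation}

Next we iterate. Put $g_0=1$ and $g_{j+1}=h^2(Ag_j)'''$, so that $MAg_j=g_j-g_{j+1}$ by \eqref{A.eq}. Take $s=Kh$ and $m=\lfloor r/s\rfloor$. By \eqref{A.Cauchy} and induction,
\[
\|g_j\|_{2r-js}\leq2^{-j},\qquad j=0,\dots,m.
\]
Therefore $\phi:=\sum_{j=0}^{m-1}Ag_j$ satisfies
\[
\|\phi\|_r\leq C,\qquad\|1-M\phi\|_r=\|g_m\|_r\leq2^{-m}\leq Ce^{-c/h}.
\]
The bounds for the derivatives of $\phi$ on $J$ follow from the Cauchy estimates.
\end{proof}

\subsection{Growth of the projections and absence of a basis}

\begin{theorem}\label{thm:main}
Let $L$ be as in \eqref{L.def}, \eqref{V.def} and let $\sigma=[b-(a-1)]/(1+a)$. Then there is $\gamma>0$ such that
\begin{equation}\label{main}
\lim_{n\to\infty}\frac{\|P_n\|}{\exp(\gamma n^\sigma)}=\infty.
\end{equation}
Consequently, no system of root vectors of $L$ is a Schauder basis of $L^2(\R)$.
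\end{theorem}

\begin{proof}
Let $y_0$ and $E$ be as in Corollary~\ref{cor:hole}. Let $\phi_-$ and $\phi_+$ be given by Lemma~\ref{lem:test} for $J=[-4,\frac34]$ and $J=[0,4]$, respectively. For each of the two possible values of $y_0$, fix cut-off functions
\[
\begin{aligned}
\chi_-&\in C_0^\infty((-4,y_0)), &\qquad \chi_-&=1\ \text{ on }[-3,y_0-\tfrac1{16}],\\
\chi_+&\in C_0^\infty((y_0,4)), &\qquad \chi_+&=1\ \text{ on }[y_0+\tfrac1{16},3].
\end{aligned}
\]
Then $\Phi=\chi_-\phi_-+\chi_+\phi_+\in C_0^\infty(\R)$ satisfies $|1-M\Phi|\leq C$ on $\R$ and $|1-M\Phi|\leq Ce^{-c/h}$ on $\R\setminus E$. By \eqref{id}, \eqref{E.def}, $\|u\|=1$ and $\eps\leq1$,
\begin{equation}\label{u2.small}
\left|\int_\R u^2\,\dd y\right|=\left|\int_\R u^2\,(1-M\Phi)\,\dd y\right|\leq Ce^{-c/h}+C\|u\|_{L^2(E)}^2\leq Ce^{-c\eps/h}.
\end{equation}
Together with \eqref{Pn.f2} and \eqref{eps.h}, this gives $\|P_n\|\geq C^{-1}\exp(cn^\sigma)$ for all large $n$. So \eqref{main} holds for any $\gamma\in(0,c)$.

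If root vectors formed a Schauder basis, each $P_n$, $n>N_0$, would be one of its coordinate projections. Those are uniformly bounded, which contradicts \eqref{main}.
\end{proof}

\section{Resolvent growth via the maximum principle}
\label{sec:T}

The passage from projections to the resolvent was not needed above, but it is of interest in itself. The next theorem is \cite[Thm.~4.3]{MS26}, except that only two rays appear in (ii) and no restriction on $N$ is imposed for $\varrho=1/2$. We replace the partial fraction decompositions by an argument of Phragm\'en--Lindel\"of type, a method familiar from completeness proofs, cf.~\cite[Chap.~XI]{DS63}.

\begin{theorem}\label{thm:T}
Let $T$ be a closed operator with compact resolvent in a Hilbert space, with eigenvalues $\la_n$ and Riesz projections $Q_\la$. Let $p\in\N$, $\epsilon_0\in(0,1]$, $\varrho\in(0,1/2]$, $\gamma>0$, $N\geq0$, and assume that
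\begin{enumerate}[\upshape (i)]
\item all but finitely many eigenvalues are semisimple and satisfy $|\arg\la|\leq(1-\epsilon_0)\pi/p$;
\item $\|(z-T)^{-1}\|=\BigO(|z|^N)$ as $z\to\infty$ along the rays $\arg z=\pm\pi/p$;
\item the ranges of the $Q_\la$ span a dense subspace, and $|\la_n|\geq cn^\kappa$ for some $c,\kappa>0$;
\item $\|Q_\la\|\leq\exp(\gamma|\la|^{p\varrho}(1+o(1)))$ as $|\la|\to\infty$.
\end{enumerate}
Then for all $\epsilon_1\in(0,1]$ and $\delta>0$ there is $C>0$ such that
\begin{equation}\label{T.res}
\|(z-T)^{-1}\|\leq\frac{C}{\dist(z,\sigma(T))}\exp\left((1+\delta)\gamma\frac{\cos(p\varrho\arg z)}{\cos((1-\epsilon_0)\pi\varrho)}|z|^{p\varrho}\right)
\end{equation}
for all $z\in\rho(T)$ with $|z|$ large and $|\arg z|\leq(1-\epsilon_1)\pi/p$.
\end{theorem}

\begin{proof}
Choose $R\geq1$ such that the exceptional eigenvalues in (i) lie in $|z|<R$ and no eigenvalue lies on $|z|=R$. Let $\Sigma=\{z:|z|>R,\ |\arg z|<\pi/p\}$. Then $\partial\Sigma$ is at a positive distance from $\sigma(T)$, and $\|(z-T)^{-1}\|\leq C|z|^N$ on $\partial\Sigma$. Define
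\[
F(z)=z^N\exp(\gamma_1z^{p\varrho}),\quad z\in\Sigma,\qquad\gamma_1=\frac{(1+\delta/2)\gamma}{\cos((1-\epsilon_0)\pi\varrho)}.
\]
Since $\varrho\leq1/2$, we have $|F(z)|\geq|z|^N$ in $\Sigma$. At the eigenvalues in $\Sigma$, (i) gives $|F(\la)|\geq\exp((1+\delta/2)\gamma|\la|^{p\varrho})$. Hence, by (iii) and (iv),
\[
S:=\sum_{\la\in\sigma(T)\cap\Sigma}\frac{\|Q_\la\|}{|F(\la)|}<\infty.
\]

Let $f$ be a finite sum of root vectors. Then $(z-T)^{-1}f$ is a rational function of $z$ which vanishes at infinity, and its poles in $\Sigma$ are simple, with residues $Q_\la f$. So
\[
G(z)=\frac{(z-T)^{-1}f}{F(z)}-\sum_{\la\in\sigma(T)\cap\Sigma}\frac{Q_\la f}{F(\la)(z-\la)}
\]
is analytic in $\Sigma$ and tends to $0$ at infinity. At each point of $\partial\Sigma$ we have $\limsup\|G(z)\|\leq C\|f\|$, with $C$ independent of $f$. By the maximum principle, $\|G(z)\|\leq C\|f\|$ throughout $\Sigma$. Such $f$ are dense, so for $z\in\Sigma\cap\rho(T)$
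\[
\|(z-T)^{-1}\|\leq|F(z)|\left(C+\frac{S}{\dist(z,\sigma(T))}\right)\leq\frac{C'|z|\,|F(z)|}{\dist(z,\sigma(T))}.
\]
For $|\arg z|\leq(1-\epsilon_1)\pi/p$, the factor $\cos(p\varrho\arg z)$ has a positive lower bound. Thus the power $|z|^{N+1}$ is absorbed on passing from $\delta/2$ to $\delta$, and \eqref{T.res} follows.
\end{proof}

\section{Further remarks}
\label{sec:misc}

\subsection{The role of the assumptions}

The imaginary part of the potential enters only in Corollary~\ref{cor:hole}, which needs one interval between the turning points where $|\Im q|\geq c\eps$. For this reason, the parity of $b$ and the location of $\Im\la_n$ play no role. The condition $b>a-1$ says exactly that $\eps/h\to\infty$, and $b<2a$ gives \eqref{q.lim}. Analyticity is used only in Lemma~\ref{lem:test}.

\subsection{Sharpness}

We made no attempt to optimize $\gamma$. For $a=b=1$ the order $\sigma=1/2$ is sharp by \cite[Thm.~2.6]{MSV17}. The second conjecture in \cite[Rem.~3.8]{MS26}, that $\sigma$ is sharp for all $a$ and $b$, requires a lower bound for the integral in \eqref{u2.small} and is not addressed here.

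\end{document}
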